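\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\Large\bf No Higgs symmetry restoration around an Unruh-heated particle:\\[2mm]
nonperturbative bounds on flat and de Sitter space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Takeuchi has predicted that a particle heated by the Unruh effect heats the surrounding Higgs field in the inertial frame, restores its symmetry above a critical acceleration, and deforms the space-time into de Sitter space. That analysis is at one loop and assumes a uniform temperature. We remove both approximations by coupling a particle with arbitrary internal levels to the interacting $\phi^4$ field. In equilibrium on a static background, we prove that the particle changes the condensate by at most $e^{(2M+\Gamma)/T}$ times the linear response to its maximal charge. Here $M$ is the mass it receives from the condensate and $\Gamma$ measures its internal transitions. The inequality holds at every coupling, volume and lattice cutoff, and it has a counterpart for all equal-time correlation functions. At the Unruh temperature and at distance $r$ in the particle's instantaneous inertial frame, it bounds the shift of the condensate and the thermal mass squared by $O(1/Tr^2)$. The influence of the particle thus fades as it gets hotter, and neither the predicted transition nor the induced cosmological constant occurs. A two-level Unruh--DeWitt detector can only increase the condensate. For weak coupling to the particle, a separate real-time estimate covers the region behind the horizon.
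\end{abstract}

\section{Introduction}

A system with constant proper acceleration $a$ responds to the vacuum as to a heat bath at $T=a/2\pi$~\cite{Unruh}. Proposals to observe this with intense lasers rely on what the heated system does to the fields around it~\cite{CT}. Since a real heat bath restores a spontaneously broken symmetry~\cite{DJ}, one may ask whether an accelerating particle melts the Higgs condensate in its neighborhood.

Ref.~\cite{Takeuchi} predicts that it does. There the particle is assumed to fill the surrounding space with thermal radiation at the Unruh temperature. The one-loop potential of a real scalar field is computed and used as a cosmological constant. The outcome is a Hubble constant that grows with $T$, and restoration at $T_c\simeq4.40$ for $(m^2,\lambda)=(-1,1)$. The range and spatial distribution of the heating are left as an open problem.

The purpose of this paper is to bound that distribution from the dynamics, with no expansion in any coupling. More specifically, we couple a particle with scalar charge at most $g$ to the field, and let the two be in equilibrium at the Unruh temperature. At distance $r$ from the particle, in any inertial frame in which it is momentarily at rest, we obtain
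\begin{equation}\label{intro}
|\ev{\phi}-v|\ \le\ e^{(2gv+\Gamma)/T}\,\frac{g}{4\pi^2\,T\,r^2}.
\end{equation}
Here $v$ is the exact vacuum condensate and $\Gamma$ is an internal energy scale of the particle. The right-hand side decreases with the acceleration, which is the opposite of the predicted behavior. Eq.~(\ref{intro}) follows from a theorem that is rigorous at every cutoff, combined with two standard properties of the theory without the particle.

Let us place this among earlier studies. Unruh and Weiss~\cite{UW} showed that the interacting vacuum is a thermal state in the accelerating frame, so that a change of observer does not alter the condensate; see also Refs.~\cite{Hill,Salluce}. Other prescriptions or states have led to restoration~\cite{CF,Dobado} or to enhanced breaking~\cite{BF,Chernodub}. These works contain no particle acting on the field, and Ref.~\cite{Takeuchi} argues for this reason that the negative conclusion does not apply to its proposal. The action of the particle has been computed for \emph{free} fields. An equilibrated oscillator emits no net thermal flux into its own wedge~\cite{RSG}, while nonthermal radiation survives behind the horizon~\cite{LH,Iso}. A free field, however, has no condensate to melt. To our knowledge, the self-interaction and the particle have not previously been treated together nonperturbatively.

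Our tools are known correlation inequalities, including the recent one of Ding, Song and Sun~\cite{DSS}. These authors bound the response in an arbitrary external field by the \emph{unconnected} correlator at zero field. In the broken phase that correlator does not decay. The new step here is a bound by the \emph{connected} correlator, in which the divergent self-energy of a point particle cancels exactly.

The paper is organized as follows. Sect.~\ref{model} gives the model. Sect.~\ref{bound} derives the general inequality, and Sect.~\ref{background} evaluates it on flat and de Sitter space. Sect.~\ref{results} presents the consequences, and Sect.~\ref{remark} states the limits of the analysis.

\section{The model}\label{model}

We take the field of Ref.~\cite{Takeuchi},
\begin{equation}
{\cal L}=\tfrac12\,\partial_\mu\phi\,\partial^\mu\phi-\tfrac12m^2\phi^2-\frac{\lambda}{4!}\phi^4,\qquad\lambda>0,
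\end{equation}
on a static background $ds^2=N^2dt^2-\sum_i\gamma_i\,(dx^i)^2$. We normalize $N=1$ on the orbit of the particle, so that $t$ is its proper time. Two cases interest us.
\begin{itemize}
\item In the Rindler wedge, $N=az$ with $z>0$. The orbit is at $z=1/a$, and $T=a/2\pi$.
\item In the static patch of de Sitter space with Hubble constant $H$, a static orbit with acceleration $a$ has $T=\sqrt{a^2+H^2}/2\pi$~\cite{DL}.
\end{itemize}

To define the theory, we replace space by a finite lattice and keep time continuous. The Hamiltonian has the form
\begin{equation}\label{H0}
\cH_0=\sum_x\frac{\pi_x^2}{2c_x}+U,\qquad
U=\sum_x\left(q_x\phi_x^4+p_x\phi_x^2-b_x\phi_x\right)-\sum_{x<y}k_{xy}\phi_x\phi_y ,
\end{equation}
with $c_x,q_x>0$, $p_x$ real, and $k_{xy},b_x\ge0$. The term $b_x$ selects the positive phase, through a boundary condition or a small uniform bias. We use only these signs. The coefficients may therefore include a curvature coupling and the position-dependent counterterms needed for a covariant renormalization.

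The particle has any finite number of states $|\alpha\rangle$ and any Hermitian Hamiltonian $h$. The label $\alpha$ may include the position in a comoving trap, so Brownian motion is allowed. The full Hamiltonian is
\begin{equation}\label{H}
\cH=\cH_0+h-\sum_x\rho_x\phi_x,\qquad\rho_x|\alpha\rangle=\rho_x(\alpha)|\alpha\rangle .
\end{equation}
In four dimensions, higher powers of $\phi$ on a world-line are irrelevant operators. We assume that for each $\alpha$ the real numbers $\rho_x(\alpha)$ have a common sign, which may depend on $\alpha$. This holds for a point particle, and for a charge multiplied by a positive form factor.

We write $\ev{\cdot}$ and $\ev{\cdot}_0$ for the Gibbs states of $\cH$ and $\cH_0$ at $\beta=1/T$, and put $\delta\ev{P}=\ev{P}-\ev{P}_0$. The state $\ev{\cdot}$ describes a particle that has acquired the Unruh temperature, with all its emission and absorption included. The condensate and the connected imaginary-time correlator of the interacting theory \emph{without} the particle are
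\begin{equation}
v_x=\ev{\phi_x}_0,\qquad G_{xy}(\tau)=\ev{\phi_y(\tau)\phi_x(0)}_0-v_xv_y .
\end{equation}
Our bound is expressed through
\begin{equation}\label{defs}
M=\max_\alpha\sum_yv_y|\rho_y(\alpha)|,\qquad
\Gamma=\max_\alpha\sum_{\alpha'\ne\alpha}|h_{\alpha\alpha'}|,\qquad
\kappa=e^{(2M+\Gamma)/T},
\end{equation}
\begin{equation}\label{Y}
Y_x=\int_0^\beta d\tau\,\max_\alpha\sum_yG_{xy}(\tau)\,|\rho_y(\alpha)| .
\end{equation}
For a particle at a fixed site, $Y_x$ is the linear response to its largest charge. The quantity $M$ is the largest mass shift the condensate gives the particle, and it contains no self-energy.

\section{Nonperturbative bound at finite temperature}\label{bound}

We divide the imaginary time into $n$ steps $\epsilon=\beta/n$ and use the Trotter formula. The kinetic term becomes $c_x(\phi_{x,l+1}-\phi_{x,l})^2/2\epsilon$. The state $\ev{\cdot}_0$ then becomes a classical $\phi^4$ ferromagnet on the sites $i=(x,l)$, in a nonnegative external field. We keep the symbols $v_i$ and $G_{ik}$ for its mean and covariance. Because the quartic potential is confining, partition functions and expectations of polynomials and exponentials of $\phi$ converge as $n\to\infty$~\cite{Simon}. It is thus enough to derive each inequality at finite $n$.

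For a real classical source $j$, define
\begin{equation}
\zeta(j)=\ev{e^{j\cdot\phi}}_0,\qquad\ev{P}_j=\ev{Pe^{j\cdot\phi}}_0/\zeta(j).
\end{equation}
We write $|j|$ for the source with components $|j_i|$, and a semicolon for a covariance. We use the following published inequalities.
\begin{itemize}
\item[(A)] \emph{Griffiths and Ginibre}~\cite{Griffiths,Ginibre}. For monomials $P,Q$ and $j\ge0$, one has $\ev{P}_j\ge0$ and $\ev{P;Q}_j\ge0$. For every real $j$, one has $\ev{P}_j\le\ev{P}_{|j|}$.
\item[(B)] \emph{Griffiths, Hurst and Sherman}~\cite{GHS}. For $j\ge0$, one has $\ev{\phi_i;\phi_k}_j\le G_{ik}$.
\item[(C)] \emph{Fortuin, Kasteleyn and Ginibre}~\cite{FKG}. For every real $j$, $\ev{\phi_i}_j$ is nondecreasing in each component of $j$.
\item[(D)] \emph{Ding, Song and Sun}~\cite{DSS}. For every real $j$, one has $\ev{\phi_i}_j+\ev{\phi_i}_{-j}\le2v_i$.
\end{itemize}
They pass from Ising spins to $\phi^4$ variables by the construction of Ref.~\cite{SG}, as Ref.~\cite{DSS} notes for (D). Theorem~1.1 of Ref.~\cite{DSS} states that the magnetization, as a function of the total field, obeys ${\sf m}(j+b)-{\sf m}(j-b)\le{\sf m}(b)-{\sf m}(-b)$ for $b\ge0$. Since ${\sf m}$ is odd, this is (D).

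\paragraph{A positive source.}
Let $J\ge0$ and $y=GJ$. Integrating $\frac{d}{ds}\ev{\phi_i}_{sJ}=\sum_k\ev{\phi_i;\phi_k}_{sJ}J_k$ and using (A) and (B), we get
\begin{equation}\label{p1}
0\le\ev{\phi_i}_J-v_i\le y_i .
\end{equation}
Writing $\ev{\phi_i\phi_k}_J=\ev{\phi_i;\phi_k}_J+\ev{\phi_i}_J\ev{\phi_k}_J$, we then get
\begin{equation}\label{p2}
\ev{\phi_i\phi_k}_J-\ev{\phi_i\phi_k}_0\le v_iy_k+v_ky_i+y_iy_k ,
\end{equation}
also for $i=k$. For $f\ge0$, inequality (B) gives
\[
\log\frac{\zeta(f+J)}{\zeta(f)\zeta(J)}=\int_0^1\!ds\int_0^1\!ds'\,\ev{f\cdot\phi\,;J\cdot\phi}_{sf+s'J}\le f\cdot y ,
\]
and hence
\begin{equation}\label{p3}
\ev{e^{f\cdot\phi}}_J-\ev{e^{f\cdot\phi}}_0\le(e^{f\cdot y}-1)\,\ev{e^{f\cdot\phi}}_0 .
\end{equation}

\paragraph{A source of either sign.}
A negative source pushes the field toward the top of the potential. This is the case relevant to restoration, and (B) does not apply to it. We use instead the expansion
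\begin{equation}
\zeta(j)\left(\ev{P}_j-\ev{P}_0\right)=\sum_{l\ge1}\frac1{l!}\sum_{i_1,\dots,i_l}j_{i_1}\cdots j_{i_l}\,\ev{P;\phi_{i_1}\cdots\phi_{i_l}}_0 ,
\end{equation}
which converges absolutely. For a monomial $P$, all its coefficients are nonnegative by (A). Therefore
\begin{equation}\label{major}
\zeta(j)\left|\ev{P}_j-\ev{P}_0\right|\le\zeta(|j|)\left(\ev{\hat P}_{|j|}-\ev{\hat P}_0\right)
\end{equation}
with $\hat P=P$. Summing over monomials shows that Eq.~(\ref{major}) also holds for $P=e^{f\cdot\phi}$ with complex $f$, where now $\hat P=e^{|f|\cdot\phi}$.

For a point particle, each $\zeta$ contains the exponential of a self-energy that diverges with the cutoff. We need only a ratio, and (D) bounds it without any self-energy:
\begin{equation}\label{ratio}
\log\frac{\zeta(J)}{\zeta(-J)}=\int_0^1ds\,\sum_iJ_i\left(\ev{\phi_i}_{sJ}+\ev{\phi_i}_{-sJ}\right)\le2\,v\cdot J\qquad(J\ge0).
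\end{equation}
Eqs.~(\ref{p1}), (\ref{major}) and (\ref{ratio}) give $v_i-\ev{\phi_i}_{-J}\le e^{2v\cdot J}y_i$. By (C), $\ev{\phi_i}_j$ lies between $\ev{\phi_i}_{-|j|}$ and $\ev{\phi_i}_{|j|}$. Thus for every real source,
\begin{equation}\label{any}
-e^{2v\cdot|j|}\,(G|j|)_i\ \le\ \ev{\phi_i}_j-v_i\ \le\ (G|j|)_i .
\end{equation}

\paragraph{The quantum particle.}
A periodic history $\omega=(\alpha_0,\dots,\alpha_{n-1})$ of the particle has the source and the weight
\[
j_{(x,l)}=\epsilon\rho_x(\alpha_l),\qquad w(\omega)=\prod_l\langle\alpha_l|e^{-\epsilon h}|\alpha_{l+1}\rangle .
\]
For a function $P$ of the field at time zero,
\begin{equation}\label{paths}
\delta\ev{P}=\frac{\sum_\omega w(\omega)\,\zeta(j)\left(\ev{P}_j-\ev{P}_0\right)}{\sum_\omega w(\omega)\,\zeta(j)} .
\end{equation}
By Eqs.~(\ref{defs}) and (\ref{Y}), with the integral read as a sum, every history satisfies
\begin{equation}\label{unif}
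v\cdot|j|\le\beta M,\qquad(G|j|)_{(x,0)}\le Y_x .
\end{equation}

In general $w$ is complex. Let $h^{\rm d}$ be the diagonal part of $h$. Let $h^{\rm s}$ have the same diagonal, and off-diagonal entries $-|h_{\alpha\alpha'}|$. For a large constant $u$, the entries of $u-h^{\rm s}$ are the absolute values of those of $u-h$. Expanding $e^{\epsilon(u-h)}$ then shows that $|w|$ is at most the weight built from $h^{\rm s}$.

Let $B$ be the right-hand side of Eq.~(\ref{p1}), (\ref{p2}) or (\ref{p3}) for $\hat P$, with $y$ replaced by $Y$. We insert Eqs.~(\ref{major}) and (\ref{unif}) into Eq.~(\ref{paths}) and let $n\to\infty$. This gives
\begin{equation}\label{ZZ}
|\delta\ev{P}|\le B\,\frac{Z[h^{\rm s},|\rho|]}{Z[h,\rho]},\qquad Z[h,\rho]\equiv\Tr e^{-\beta\cH}.
\end{equation}
The ratio is at most $\kappa$, because
\begin{equation}\label{chain}
Z[h^{\rm s},|\rho|]\ \le\ e^{\beta\Gamma}Z[h^{\rm d},|\rho|]\ \le\ \kappa\,Z[h^{\rm d},\rho]\ \le\ \kappa\,Z[h,\rho].
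\end{equation}
The first step follows from $\|h^{\rm s}-h^{\rm d}\|\le\Gamma$ and the min-max principle. In the second step $\alpha$ is conserved. Each term of the sum over $\alpha$ then has a static source of a single sign, and Eqs.~(\ref{ratio}) and (\ref{unif}) apply. The third step is the Peierls--Bogoliubov inequality, since $h-h^{\rm d}$ has zero mean in a state diagonal in $\alpha$.

Two classes of particles allow more. First, if $h=h^{\rm s}$, then $w\ge0$ and Eq.~(\ref{paths}) is a probability average. We may then average Eq.~(\ref{any}) directly. We may also average Eq.~(\ref{p2}), after using $\ev{\phi_i\phi_k}_j\le\ev{\phi_i\phi_k}_{|j|}$ from (A).

Second, a two-level Unruh--DeWitt detector with gap $\Omega>0$ has $h=-\Omega\sigma_1/2$ and $\rho_x=g_x\sigma_3$, with $g_x\ge0$. Its weight is proportional to $\exp(\nu\sum_l\alpha_l\alpha_{l+1})$, where $\alpha_l=\pm1$ and $e^{-2\nu}=\tanh(\epsilon\Omega/2)$. Since $\nu>0$, the detector and the field form a single ferromagnet. By (A) applied to this system, the moments of $\phi$ are nondecreasing in every $g_x$.

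We have now proved the following.

\medskip\noindent{\bf Theorem.} {\it Consider any Hamiltonian (\ref{H0})--(\ref{H}) at any $T>0$.

\noindent{\rm(i)} For all sites $x,y$ and all complex $f$,
\begin{align}
|\ev{\phi_x}-v_x|&\le\kappa\,Y_x,\label{T1}\\
|\delta\ev{\phi_x\phi_y}|&\le\kappa\,(v_xY_y+v_yY_x+Y_xY_y),\label{T2}\\
|\delta\ev{e^{f\cdot\phi}}|&\le\kappa\,(e^{|f|\cdot Y}-1)\,\ev{e^{|f|\cdot\phi}}_0 .\label{T3}
\end{align}
{\rm(ii)} If the off-diagonal entries of $h$ are real and nonpositive, then however large $\Gamma$ is,
\begin{equation}\label{T4}
-e^{2M/T}Y_x\le\ev{\phi_x}-v_x\le Y_x,\qquad\delta\ev{\phi_x\phi_y}\le v_xY_y+v_yY_x+Y_xY_y .
\end{equation}
{\rm(iii)} For the two-level Unruh--DeWitt detector, $v_x\le\ev{\phi_x}\le v_x+Y_x$.}
\medskip

Part (ii) includes every two-level system, by a choice of phases. It also includes a Schr\"odinger particle moving in an arbitrary trap.

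The form of the bound is sharp in two respects. For a structureless charge $\pm g$, the shift is $\pm Y_x+O(g^2)$ while $\kappa=1+O(g)$, so Eq.~(\ref{T1}) is saturated at first order. The coefficient 2 in the exponent cannot be lowered either. A single site with large $c_x$ and a deep double well tends to an Ising spin. In a strong field $b$ one has $v\to1$ and $M/T\to J$, and the ratio of the depletion to the linear response is
\[
\frac{\tanh b-\tanh(b-J)}{J\,{\rm sech}^2b}\ \longrightarrow\ \frac{e^{2J}-1}{2J}.
\]

\section{Specifying the background space-time}\label{background}

It remains to evaluate $v$ and $Y$, which refer only to the theory without the particle. We consider distances large compared with the lattice spacing, and accelerations below the cutoff. There we use two standard properties of the covariantly renormalized theory, neglecting corrections suppressed by the cutoff.
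\begin{enumerate}
\item At the temperatures of Sect.~\ref{model}, $\ev{\cdot}_0$ is the Euclidean vacuum on $\mathbb R^4$ or $S^4$, at any $\lambda$~\cite{UW,GH}. So $v_x=v$ is constant and independent of $a$. Also $G$ depends only on the distance $d$, which on $S^4\subset\mathbb R^5$ we measure along the chord.
\item $G$ has a K\"all\'en--Lehmann representation $G=\int d\sigma(\mu^2)\,D_\mu$ in free propagators, with $\sigma\ge0$; for de Sitter space see Ref.~\cite{KL}. The total weight is one, because $\phi$ is the canonically normalized field.
\end{enumerate}

Take a point particle on the orbit with charges at most $g$ in absolute value, so that $M\le gv$. Its Euclidean orbit is a circle of length $\beta$, and $Y\le g\oint G\,d\tau$. Let $r$ and $r_+$ be the least and greatest distances from $x$ to this circle. Along the circle, $d^2=\frac12(r_+^2+r^2)-\frac12(r_+^2-r^2)\cos(2\pi T\tau)$, and therefore
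\begin{equation}\label{circle}
\oint\frac{d\tau}{d^2}=\frac1{T\,r\,r_+}.
\end{equation}

In flat space, $D_\mu=E(\mu d)/4\pi^2d^2$ with $E(u)=uK_1(u)$. This function decreases from $E(0)=1$ and decays exponentially. If $m_*$ is the physical mass gap, then $G\le E(m_*r)/4\pi^2d^2$ on the circle. Hence
\begin{equation}\label{Yflat}
Y\le\frac{g\,E(m_*r)}{4\pi^2\,T\,r\,r_+},\qquad
r^2=\left(z-\tfrac1a\right)^2+x_\perp^2,\quad r_+^2=\left(z+\tfrac1a\right)^2+x_\perp^2 .
\end{equation}
As $r\to0$ the right-hand side becomes the Coulomb field $g/4\pi r$. For a particle moving in a trap, the same estimate of $G$ gives $Y\le g/4\pi^2Tr^2$, with $r$ the distance to the trap.

In de Sitter space we need no assumption on the gap. The propagator $D_\mu$ is positive and satisfies $(-\nabla^2+\mu^2)D_\mu=\delta$, so $\mu^2\int_{S^4}D_\mu=1$. In terms of $s=H^2d^2/4\in(0,1]$, Gauss's law reads
\begin{equation}
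-\frac{16\pi^2}{H^2}\,s^2(1-s)^2\,D_\mu'(s)=\mu^2\int_{\{s'>s\}}D_\mu\;d{\rm Vol}.
\end{equation}
The right-hand side is positive, so $D_\mu$ decreases. It follows that the right-hand side is at most the volume fraction of $\{s'>s\}$, which is $(1-s)^2(1+2s)$. Integrating,
\begin{equation}
D_\mu(s)-D_\mu(1)\le\frac{1-s-2s\log s}{4\pi^2d^2}\le\frac{3}{8\pi^2d^2},
\end{equation}
since the numerator has the maximum $1+2e^{-3/2}<3/2$. Let $G_A$ be the connected vacuum correlator between antipodal points, which does not depend on $a$. Eq.~(\ref{circle}) now gives
\begin{equation}\label{YdS}
Y\le\frac gT\left(\frac{3}{8\pi^2\,r\,r_+}+G_A\right),\qquad T=\frac{\sqrt{a^2+H^2}}{2\pi}.
\end{equation}

The factor $1/T$ in both results has a simple origin. Raising the acceleration does not change the state of the field without the particle. It only shortens the Euclidean loop along which the particle acts.

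\section{Condensate, space-time, and the region behind the horizon}\label{results}

\subsection{Condensate and effective mass}

In flat space, a surface of constant Rindler time is one half of the simultaneity plane of the inertial frame in which the particle is momentarily at rest. The variable $r$ is the ordinary distance in that frame. The other half is spacelike to the whole orbit, so the particle cannot affect it. Our bounds therefore control the particle's influence on all of space in that frame, at each proper time.

Eqs.~(\ref{T1}) and (\ref{Yflat}), with $r_+\ge r$ and $r_+\ge1/a$, give
\begin{equation}\label{final}
|\ev{\phi}-v|\le\kappa\,g\,E(m_*r)\,\min\left\{\frac1{4\pi^2Tr^2},\ \frac1{2\pi r}\right\}.
\end{equation}
This contains Eq.~(\ref{intro}). The condensate can fall to $v/2$ only within the radius
\begin{equation}\label{radius}
r_*=\min\left\{\sqrt{\frac{\kappa g}{2\pi^2Tv}},\ \frac{\kappa g}{\pi v}\right\},
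\end{equation}
which shrinks as $T$ grows. There is thus no critical acceleration above which a fixed neighborhood of the particle is in the symmetric phase. By Eq.~(\ref{YdS}), the shift at a fixed distance is also $O(1/T)$ on each de Sitter background. For the Unruh--DeWitt detector, part (iii) of the theorem excludes any depletion, at every distance, coupling and acceleration.

The factor $\kappa$ is moderate where restoration was predicted. The flat one-loop critical temperature is $\sqrt{24|m^2|/\lambda}=2v$, and above it $e^{2M/T}\le e^{g}$. We give two illustrations, with $\Gamma=0$ and tree-level values of $v$ and $m_*$.
\begin{itemize}
\item For the parameters of Ref.~\cite{Takeuchi}, $v=\sqrt6$ and $1/m_*\simeq0.71$. Even for $g=1$, we have $\kappa<3.1$ and $r_*<0.13$ at all $T\ge4.40$.
\item For $v=246$ GeV, $m_*=125$ GeV and the electron coupling $g=m_e/v$, the relative shift at $r=1/m_*$ is below $10^{-8}$ at all $T\ge2v$.
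\end{itemize}

We next ask whether the field is heated. Thermal radiation at high temperature adds $T^2/12$ to the variance of $\phi$. Multiplied by $\lambda/2$, this is the thermal mass squared $\lambda T^2/24$ that drives the restoration in Ref.~\cite{Takeuchi} at $H=0$. The actual change of the variance is $\delta\ev{\phi^2}-2v\,\delta\ev{\phi}-(\delta\ev{\phi})^2$. Eqs.~(\ref{T1}) and (\ref{T2}) therefore give
\begin{equation}\label{mass}
\delta m^2\equiv\frac\lambda2\left(\ev{\phi;\phi}-\ev{\phi;\phi}_0\right)\ \le\ \frac\lambda2\,\kappa\,(4vY+Y^2).
\end{equation}
At fixed $r$ the bound is $O(1/T)$, in place of a growth like $T^2$. It compares two states with the same field Hamiltonian, so the choice of vacuum subtraction discussed in Ref.~\cite{Salluce} does not enter. For particles of class (ii), Eq.~(\ref{T4}) allows us to set $\Gamma=0$ in Eqs.~(\ref{final})--(\ref{mass}).

\subsection{Vacuum energy and space-time}

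Let $P=\prod_{x\in A}\phi_x^{n_x}$ be a local monomial. We apply Cauchy's estimate to Eq.~(\ref{T3}) on the circles $|f_x|=s$, $x\in A$. For any $s>0$,
\begin{equation}\label{poly}
|\delta\ev{P}|\le\kappa\left(e^{s\sum_AY_x}-1\right)\ev{e^{s\sum_A\phi_x}}_0\prod_{x\in A}\frac{n_x!}{s^{n_x}} .
\end{equation}
The energy density and the stresses are sums of such monomials and of $\pi_x^2$. Where $\rho_x=0$, the identity $\ev{[\cH,\phi_x\pi_x]}=0$ gives $\ev{\pi_x^2}=c_x\ev{\phi_x\,\partial U/\partial\phi_x}$, and the same holds in $\ev{\cdot}_0$. So $\pi_x^2$ reduces to monomials too.

Away from the particle, the excess energy density and stresses are therefore $O(\kappa Y)$. The constant depends on the cutoff but not on the particle. In flat space this excess decays exponentially beyond $r\sim1/m_*$, whereas a cosmological constant requires a uniform excess. The uniform energy $\Delta V$ in the relation $6H^2=-\Delta V$ of Ref.~\cite{Takeuchi} is thus zero, and that relation gives $H=0$ at every acceleration.

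\subsection{The region behind the horizon}

The equilibrium state does not describe the future wedge, where the radiation of Refs.~\cite{LH,Iso} is found. For small $g$, an elementary real-time estimate covers that region too, again at every $\lambda$.

We now use Eq.~(\ref{H0}) on a lattice at rest in the laboratory, with ground state $|0\rangle$ and laboratory time $t$. Put $v_x=\langle0|\phi_x|0\rangle$ and $\phi_{\rm rms}=\max_x\|(\phi_x-v_x)|0\rangle\|$, which is of the order of the cutoff. The moving particle has time-dependent $h(t)$ and $\rho_x(t)$. Since it couples per unit proper time,
\[
\sum_x|\rho_x(\alpha,t)|\le g\,(1+a^2t^2)^{-1/2}.
\]
We start at $t=-t_0$ in the state $|0\rangle\otimes\psi$, with any $\psi$.

Let $W=\sum_x\rho_x(\phi_x-v_x)$. Under $\cH+W$, the field and the particle are decoupled and the state remains of the form $|0\rangle\otimes\psi(t)$. The norm of $W$ acting on this state is at most $g\phi_{\rm rms}(1+a^2t^2)^{-1/2}$. By Duhamel's formula, the true state $\Psi(t)$ obeys
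\begin{equation}\label{real}
\big\|\Psi(t)-|0\rangle\otimes\psi(t)\big\|\le\int_{-t_0}^{t_0}\frac{g\,\phi_{\rm rms}\,dt'}{\sqrt{1+a^2t'^2}}
=\frac{g\,\phi_{\rm rms}}{\pi T}\,{\rm arsinh}(at_0)
\end{equation}
for $|t|\le t_0$. The probability of any outcome of any measurement of the field at time $t$, anywhere in space, differs from its vacuum value by at most this amount. By convexity, the same holds for a particle prepared at any temperature.

For the electron coupling, with $T=2v\simeq490$ GeV, $\phi_{\rm rms}=10$ TeV and $t_0=1$ s, the bound is below $10^{-3}$. Unlike Eq.~(\ref{final}), it depends on the cutoff and is useful only for small $g$.

\section{Remark}\label{remark}

We have replaced the uniform one-loop heat bath of Ref.~\cite{Takeuchi} by the coupled system of a particle and an interacting field. The change of every equal-time correlation function of $\phi$ is controlled by the single profile $Y$, which is the ordinary Yukawa cloud of the particle. In flat space its range is at most the Higgs Compton length, and at a fixed distance it is $O(1/T)$. The predicted critical acceleration and de Sitter deformation are absent, and so is the correction to the world-line that was derived from that deformation.

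The analysis has the following limits.
\begin{itemize}
\item The theorem is exact on each lattice. The explicit profiles (\ref{Yflat}) and (\ref{YdS}) also use the two continuum properties listed in Sect.~\ref{background}.
\item As in Ref.~\cite{Takeuchi}, we take the particle to have reached the Unruh temperature. We do not prove the approach to equilibrium; for a free field at weak coupling see Ref.~\cite{DM}.
\item For a general particle, the bound on depletion becomes weak when $T\ll2M+\Gamma$. For an electron this is far below the predicted transition.
\item Behind the horizon we have only Eq.~(\ref{real}), so a strongly coupled particle remains an open problem there.
\item We have not solved for the gravitational field of the localized cloud.
\end{itemize}
Inequalities (B) and (D) have been used for a single real field. An extension to the Higgs doublet with gauge fields would need substitutes for them.

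\end{document}
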